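# Local master action for reducible unfree gauge symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a regular theory with unfree gauge symmetry to have a space-time local BV master action. The Noether identities may be reducible to any order. There is exactly one obstruction, and when it vanishes the master action is unique up to a local canonical transformation. The obstruction is present for the chiral boson. It is absent whenever the constraint operator on the gauge parameters has constant coefficients and coprime maximal minors.

## 1. Introduction

The Batalin–Vilkovisky (BV) formalism [1] encodes a gauge theory in a solution of the master equation. The solution is found by homological perturbation theory (HPT) [2], and it can be chosen local in space-time [3, 4]. The proof of locality uses the fact that the ghosts obey no constraints. In unimodular gravity and in some higher-spin models [5, 6], however, the gauge parameters obey differential equations. Such a symmetry is called unfree. It comes with completion functions, which vanish on shell without being differential consequences of the Lagrangian equations [7].

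Kaparulin and Lyakhovich [8] extended the BV formalism to these theories and stated an existence and uniqueness theorem for the master action. They assume irreducible Noether identities, work in condensed notation, and check acyclicity of the Koszul–Tate differential in the lowest degree. Functional questions are left aside. Hamiltonian versions followed [9]; see the review [10]. When the added functions are consequences of the equations, the construction introduces Stueckelberg fields. Existence was proved in [11] for independent consequences and an action without gauge symmetry. It was asserted for two stages of reducibility in [12], where the proof was postponed. Other approaches solve the constraints on the parameters in linear theories [13], or project the generators of a known parent theory by nonlocal operators [14].

In this paper we solve the existence problem in the class of local functionals, for any order of reducibility. Sections 2 and 3 set up the gauge algebra and the master equation. In Section 4 we prove that a local master action exists if and only if one structure relation holds. We also prove uniqueness and compute the BRST cohomology of local functions. Section 5 shows that the relation is automatic for a wide class of constraints and for all their perturbative deformations. For homogeneous constraints with constant coefficients the criterion is sharp. The same section proves the assertion of [12], for arbitrary reducibility and gauge invariant actions. Section 6 contains examples. Two of them obey the regularity assumptions of [8] and have no local master action, so the existence theorem of [8] needs an extra hypothesis once locality is required.

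The variables $\xi,\xi^*$, their gradings and the boundary condition are taken from [8]. The HPT iteration is standard [2]. Our treatment of local functionals adapts Henneaux's argument [3] to constrained ghosts, in the way familiar from Vinogradov's two-line theorem [15].

**Notation.** Space-time is $\mathbb R^d$ with $d\ge2$, and the fields $\phi^i$ are bosonic. The algebra $\mathcal R$ consists of smooth functions of $x$, of $\phi$ and of finitely many derivatives of $\phi$. Local functions may also depend polynomially on ghosts, anti-fields and their derivatives. A local functional is a local function modulo total divergences. A local operator is a matrix of finite-order operators in the total derivatives, with coefficients in $\mathcal R$, and $\dagger$ is the formal adjoint. Derivatives of functionals are variational. Indices are *not* condensed: a dot means a sum over discrete labels only.

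## 2. Algebra of unfree gauge symmetry

Let $S(\phi)$ be a local action and put $E_i=\partial S/\partial\phi^i$. Let $\tau_a\in\mathcal R$ be finitely many completion functions. The $E_i$, the $\tau_a$ and their total derivatives generate an ideal $I$. We put $\mathcal B=\mathcal R/I$ and write $\approx$ for equality modulo $I$, coefficient by coefficient in the case of operators. In [8], $I$ is the ideal of all local functions that vanish on the solutions with given boundary conditions. We use only its algebraic properties.

The modified Noether identities read

$$\Gamma^\dagger E+A^\dagger\tau\equiv0. \tag{1}$$

The local operators $\Gamma$ and $A$ are denoted $\Gamma^i_\alpha$ and $\Gamma^a_\alpha$ in [8]. By (1), the action is invariant under

$$\delta_\epsilon\phi=\Gamma\epsilon,\qquad A\epsilon=0. \tag{2}$$

We impose two regularity conditions.

**(R1)** The system $E=\tau=0$ has a Koszul–Tate resolution. This is a supercommutative algebra $\mathcal K$, freely generated over $\mathcal R$ by the jets of anti-fields $\phi^*_i,\xi^*_a$ of degree 1 and $C^*_{\alpha_k}$ of degree $k+1$, $k\geq1$. There are finitely many anti-fields in each degree. The algebra carries an $\mathcal R$-linear differential $\delta$ of degree $-1$ that commutes with total derivatives and obeys

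$$\delta\phi^*=E,\qquad\delta\xi^*=\tau,\qquad\delta C^*_{\alpha_1}=(\Gamma^\dagger\phi^*+A^\dagger\xi^*)_{\alpha_1}. \tag{3}$$

Its homology vanishes in positive degrees.

**(R2)** Let $C=(C^{\alpha_1})$ be the ghosts of the parameters $\epsilon$. The derivatives $\partial_J(AC)^a$ are linear forms in the jets of $C$. For every finite set of these forms, the matrix of coefficients has a right inverse over $\mathcal B$.

Condition (R1) is the usual regularity requirement [2, 4], applied to the completed system. The anti-fields with $k\ge2$ account for identities among the identities. They are absent in [8], while here their tower may be infinite. Condition (R2) is the constant rank form of the assumption in [8] that the constraints on the parameters are independent. It implies

$$YA\approx0\ \Rightarrow\ Y\approx0,\qquad A^\dagger Z\approx0\ \Rightarrow\ Z\approx0 \tag{4}$$

for local operators $Y,Z$. If $A$ has constant coefficients, (R2) means that its symbol has full row rank over the rational functions.

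Let $T$ be the linearization of $\tau$, so that $\delta_\epsilon\tau=T\Gamma\epsilon$. The decisive relation is

$$T\Gamma\approx WA\quad\text{for some local operator }W. \tag{5}$$

It says that the variation of the completion functions vanishes as a local consequence of the constraints. In [8] it appears as a consequence of regularity. We shall see that it is an independent condition.

A *compensator action* is a formal series with local coefficients,

$$S'(\phi,\xi)=S+\int\tau\cdot\xi+O(\xi^2),$$

that is invariant under local transformations with unconstrained parameters of the form

$$\delta_\epsilon\phi=\Gamma\epsilon+O(\xi),\qquad \delta_\epsilon\xi=A\epsilon+O(\xi).$$

## 3. Master equation

To the anti-fields $z^*_M=(\xi^*_a,C^*_{\alpha_k})$ we assign conjugate variables $z^M=(\xi^a,C^{\alpha_k})$. Besides the ghost number $\mathrm{gh}$ and the resolution degree $\deg$, we use the weight $w=\mathrm{gh}+\deg$ and the polynomial degree $N$ in $z$.

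| | $\phi$ | $\xi$ | $C^{\alpha_k}$ | $\phi^*$ | $\xi^*$ | $C^*_{\alpha_k}$ |
|---|---|---|---|---|---|---|
| gh | 0 | 0 | $k$ | $-1$ | $-1$ | $-k-1$ |
| deg | 0 | 1 | 0 | 1 | 1 | $k+1$ |
| $w$ | 0 | 1 | $k$ | 0 | 0 | 0 |
| $N$ | 0 | 1 | 1 | 0 | 0 | 0 |

Table 1.

The parity is $\mathrm{gh}$ modulo 2. Every monomial has $w\ge N$ and $w\geq\mathrm{gh}$. We admit formal series in the weight, of fixed ghost number and with local terms. The differential is extended by

$$\delta\xi=AC,\qquad\delta C^{\alpha_k}=0. \tag{6}$$

It squares to zero and preserves $w$ and $N$.

With $\varphi^I=(\phi,z)$, the anti-bracket is

$$(F,G)=\int\left(\frac{\partial^RF}{\partial\varphi^I}\frac{\partial^LG}{\partial\varphi^*_I}-\frac{\partial^RF}{\partial\varphi^*_I}\frac{\partial^LG}{\partial\varphi^I}\right).$$

For a functional $F$, the operator $(F,\cdot)$ also acts on local functions, as a derivation commuting with total derivatives. The bracket of terms with $N=n$ and $N=n'$ has $N\ge n+n'-1$. The bracket with $S$ preserves $N$.

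Put

$$S_b=S+\int\sum_M(\delta z^*_M)z^M=S+S_1+\dots,\qquad S_1=\int(\tau\cdot\xi+\phi^*\cdot\Gamma C+\xi^*\cdot AC). \tag{7}$$

The dots stand for the terms with $C^{\alpha_k}$, $k\ge2$. A *local master action* is a series $\mathbf S$ of local functionals of ghost number zero such that

$$(\mathbf S,\mathbf S)=0,\qquad\mathbf S=S_b+(\text{terms with }N\ge2). \tag{8}$$

For irreducible identities this is the problem posed in [8].

**Lemma 1.**

(i) The derivation $(S_b,\cdot)-\delta$ raises the weight. So does $(X,\cdot)$ for any functional $X$ with $\mathrm{gh}X=0$ and $N\ge2$.

(ii) The bracket $(S_b,S_b)$ has $N=2$. Its weight two part $2\Omega$ obeys $\partial\Omega/\partial\xi=T\Gamma C$.

*Proof.* (i) It is enough to check the generators. The variables $\phi,\phi^*,z^*$ have weight zero, and both derivations send them to terms with $N\ge1$. The image of $C^{\alpha_k}$ has ghost number $k+1$, hence weight at least $k+1$. Finally, $(S_b,\xi)-AC$ is linear in the ghosts with $k\ge2$, and $(X,\xi)$ has $N\ge2$. Both have weight at least two.

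(ii) There is no term with $N=0$. The terms with $N=1$ add up to $2\int\sum_M(\delta^2z^*_M)z^M=0$. What remains is the $\phi,\phi^*$ contraction of $S_b-S$ with itself. In weight two it gives $\Omega=\int\Gamma C\cdot\partial S_1/\partial\phi$. The only term of $\Omega$ that contains $\xi$ is $\int\xi\cdot T\Gamma C$. ∎

## 4. Existence and uniqueness of the local solution

In this section (R1) and (R2) are assumed. We first compute the homology of $\delta$ on local functions, and then on local functionals, where the answer is different.

**Lemma 2.** On local functions, $\delta$ is acyclic in positive degrees. Its homology in degree zero is

$$\mathcal H=\mathcal B[\text{jets of all }C^{\alpha_k}]\big/\big(\partial_J(AC)^a\big).$$

*Proof.* Split $\delta$ into the part (3), acting on the starred variables, and the part (6). The two parts anticommute. By (R1), the homology of the first part is the algebra $\mathcal B[z]$ of polynomials in the jets of $z$. The number of $\xi$'s is bounded by the weight, so the double complex is bounded. It is therefore enough to consider $\mathcal B[z]$ with the differential (6).

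A cycle $f$ of positive degree contains finitely many jets $\xi_1,\dots,\xi_n$ of $\xi$. By (R2) there is a $\mathcal B$-linear map $\rho$ from the span of the jets of $C$ to the span of the $\xi_j$ such that $\rho\,\delta\xi_j=\xi_j$. Consider the subalgebra generated by the $\xi_j$ and all ghost jets. Extend $\rho$ to an odd derivation of it that annihilates the remaining generators.

The derivation $L=\delta\rho+\rho\delta$ commutes with $\delta$. It fixes each $\xi_j$, acts on the jets of $C$ as the projector $\delta\rho$, and annihilates the higher ghosts. Hence it is diagonalizable, and its eigenvalues are positive integers in positive degree. Thus $f=\delta\rho L^{-1}f$. ∎

**Lemma 3.** Let $F$ be a local functional with $N\ge1$ and $\delta F=0$.

(i) If $\deg F\ge2$, then $F$ is $\delta$-exact.

(ii) If $\deg F=1$, then $F$ is $\delta$-exact if and only if the functions $\partial F/\partial\xi^a$ vanish in $\mathcal H$.

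The primitive can be chosen with the same $w$ and $N$ as $F$.

*Proof.* Let $F$ have parity $\varepsilon$ and $N=n$. Put $F_M=\partial^RF/\partial z^M$, so that $nF=\int F_Mz^M$. Under $z\to z+\eta$ the first variation of $F$ is $\int F_M\eta^M$. The differential is linear in $z$, so it commutes with this variation if $\eta$ obeys the same rule (6) as $z$. Comparing the coefficients of $\eta$ gives

$$(\delta F)_a=\delta F_a,\qquad(\delta F)_{\alpha_1}=\delta F_{\alpha_1}+(-1)^\varepsilon(A^\dagger F_\bullet)_{\alpha_1},\qquad(\delta F)_{\alpha_k}=\delta F_{\alpha_k}\quad(k\ge2). \tag{9}$$

Here $F_\bullet$ is the column of the $F_a$. The first formula shows that the condition in (ii) is necessary.

Now let $\delta F=0$. The $F_a$ are cycles of degree $\deg F-1$. They can be written as $F_a=\delta G_a$, by Lemma 2 in case (i) and by assumption in case (ii). By (9), the functions $F_{\alpha_1}+(-1)^\varepsilon(A^\dagger G_\bullet)_{\alpha_1}$ and $F_{\alpha_k}$, $k\geq2$, are then cycles of degree $\deg F\ge1$. By Lemma 2 they equal $\delta G_{\alpha_1}$ and $\delta G_{\alpha_k}$, respectively. Since $G_a$ has parity $\varepsilon+1$,

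$$\delta\int G_Mz^M=\int F_Mz^M+(-1)^\varepsilon\int\big(A^\dagger G_\bullet\cdot C-G_\bullet\cdot AC\big)=nF.$$

All choices can be made homogeneous in $w$ and $N$. ∎

For unconstrained ghosts the exception (ii) does not occur [3]. Here it does, but it can affect only one step of the iteration.

**Theorem 1.** The following statements are equivalent:

(a) relation (5) holds;

(b) a compensator action exists;

(c) a local master action exists.

*Proof.* (c) ⇒ (b). Let $S'$ be the part of $\mathbf S$ that contains no starred variables. The terms of $\mathbf S$ that are linear in $\phi^*,\xi^*$ and contain no other starred variables are linear in $C$. They define transformations of the required form. The part of the master equation without starred variables states that $S'$ is invariant.

(b) ⇒ (a). Write the quadratic term of $S'$ as $-\frac12\int\xi\cdot W\xi$ with $W=W^\dagger$. To first order in $\xi$, invariance reads

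$$\int\xi\cdot(T\Gamma-WA)\epsilon+\int\big(E\cdot\Gamma'(\xi,\epsilon)+\tau\cdot A'(\xi,\epsilon)\big)=0,$$

where $\Gamma',A'$ are the first corrections to the transformations. Varying $\xi$ gives (5). These two implications use neither acyclicity nor (R2).

(a) ⇒ (c). Suppose $\tilde S$ obeys the boundary condition in (8), and

$$(\tilde S,\tilde S)=2\Omega_p+(\text{weight}>p),\qquad w(\Omega_p)=p.$$

By Lemma 1(ii), this holds for $\tilde S=S_b$ with $p=2$ and $\Omega_2=\Omega$. In general $\Omega_p$ has $N\ge2$, ghost number 1 and degree $p-1$. The Jacobi identity $(\tilde S,(\tilde S,\tilde S))=0$ and Lemma 1(i) give $\delta\Omega_p=0$.

For $p=2$, relation (5) says that $\partial\Omega/\partial\xi=T\Gamma C$ vanishes in $\mathcal H$, so Lemma 3(ii) applies. For $p\ge3$, Lemma 3(i) applies. In either case $\Omega_p=-\delta X_p$, where $X_p$ is local, of ghost number zero and weight $p$, with $N\ge2$. By Lemma 1(i),

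$$(\tilde S+X_p,\tilde S+X_p)=2\Omega_p+2\delta X_p+(\text{weight}>p).$$

The weight $p$ terms cancel, and the induction continues. ∎

So the only obstruction is the class of $T\Gamma C$ in $\mathcal H$.

**Theorem 2.** Any two local master actions are related by a formal local canonical transformation that is the identity at $z=0$.

*Proof.* Suppose $\mathbf S'-\mathbf S$ begins with a term $X$ of weight $p$. Then $X$ has $N\ge2$ and $\deg X=p\ge2$. Subtracting the two master equations gives $\delta X=0$. By Lemma 3(i), $X=\delta G$, where $G$ has ghost number $-1$, weight $p$ and $N\ge2$.

The derivation $D=(\cdot,G)$ raises $N$. Since $w\ge N$, the series $e^D$ is a well-defined canonical transformation, and it is the identity at $z=0$. All $D^j\mathbf S$ with $j\ge1$ have ghost number zero and $N\ge2$. Lemma 1(i) then shows that $D\mathbf S=X+(\text{weight}>p)$, and that $D^j\mathbf S$ has weight $>p$ for $j\ge2$. Hence $e^D\mathbf S$ is a master action that agrees with $\mathbf S'$ through weight $p$. We repeat this step.

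It remains to check that the product of these transformations converges. Let $F$ have ghost number $g$ and weight $w$. A $\phi,\phi^*$ contraction in $(F,G)$ has weight $w+p$, and a $z,z^*$ contraction has weight $w+p-w(z)$. If $F$ contains $z$, then $w(z)\le w$. If $F$ contains $z^*$, then $w(z)\le\deg z^*\le w-g$. So $(F,G)$ has weight at least $p+\min(0,g)$, which tends to infinity with $p$. ∎

Finally, consider the BRST differential $s=(\mathbf S,\cdot)$ on local functions. As in [8], we call $O\in\mathcal B$ an *observable* if $\delta_\epsilon O\approx VA\epsilon$ for some local operator $V$.

**Theorem 3.** The differential $s$ descends to $\mathcal H$, and the projection onto $\mathcal H$ induces an isomorphism in cohomology. In particular, $H^g(s)=0$ for $g<0$, and $H^0(s)$ is the algebra of observables. Moreover, $\mathbf S$ is a proper BV action for $S'(\phi,\xi)$, in the sense that its ordinary Koszul–Tate differential is acyclic on formal series in $\xi$.

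*Proof.* The kernel $\mathcal J$ of the projection consists of the terms of positive degree and the $\delta$-images of terms of degree one. By Lemma 1(i), $s-\delta$ does not lower the degree. So $s$ maps terms of positive degree into $\mathcal J$. For $\deg f=1$ we have $s\delta f=-s(s-\delta)f\in\mathcal J$. Thus $\mathcal J$ is $s$-invariant.

By Lemma 2, $\mathcal J$ is $\delta$-acyclic. The lowest weight term of an $s$-cycle in $\mathcal J$ is therefore $\delta h$ with $h\in\mathcal J$. Subtracting $sh$ and repeating shows that $\mathcal J$ is $s$-acyclic. This proves the isomorphism. The algebra $\mathcal H$ has no elements of negative ghost number. In ghost number zero it is $\mathcal B$, and there $s$ acts as $\delta_\epsilon$ with $\epsilon$ replaced by $C$.

Now treat $\xi$ as a field of degree zero. The part $\delta'$ of $s$ that lowers this new degree acts on the starred variables only. By (8), it differs from the differential of $\mathcal K$ by terms of positive order in $\xi$. By (R1), a $\delta'$-cycle of positive degree is exact order by order in $\xi$. ∎

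## 5. Vanishing of the obstruction

Relation (5) can often be deduced from the constraint operator alone. The sufficient condition is this.

**(P)** There is a local operator $\Lambda$ such that $A\Lambda\approx0$, and every local operator $Y$ with $Y\Lambda\approx0$ has the form $Y\approx WA$.

In other words, $A\epsilon=0$ is a complete set of compatibility conditions for $\epsilon=\Lambda\omega$. This is parametrizability in the sense of linear systems theory [16].

**Theorem 4.** (i) Under (R1), (R2) and (P), a local master action exists.

(ii) Let $S$, $\tau$ and the differential $\delta$ of the form (3) be formal power series in a coupling constant $\kappa$, with $\delta^2=0$. If (R1), (R2) and (P) hold at $\kappa=0$, then a local master action exists to all orders in $\kappa$. It is unique as in Theorem 2. The corrections to $A$ may depend on the fields in any way.

*Proof.* The iteration in Theorem 1 works as soon as every $\delta$-closed functional $F$ with $\mathrm{gh}F=1$ and $N\ge2$ is exact. By Lemma 3(i), only weight two needs attention. There $F=\int\xi\cdot XC+\dots$, where $X$ is a local operator and the dots are terms linear in $\phi^*,\xi^*$ and quadratic in $C$.

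The equation $\delta F=0$ says that $\int AC\cdot XC$ equals a functional with coefficients in $I$. Varying the odd variable $C$ gives

$$A^\dagger X\approx X^\dagger A.$$

Multiplying by $\Lambda$ on the right, we get $A^\dagger X\Lambda\approx0$. By (4), $X\Lambda\approx0$, and by (P), $X\approx WA$. Lemma 3(ii) shows that $F$ is exact. This proves (i).

For (ii), let $F=\kappa^nF_n+O(\kappa^{n+1})$ be $\delta$-closed. Then $F_n$ is closed for the undeformed differential $\delta_0$. In the gradings needed for Theorems 1 and 2, we have just seen, or know from Lemma 3(i), that $F_n=\delta_0G_n$. Subtracting $\kappa^n\delta G_n$ and repeating shows that $F$ is $\delta$-exact. Lemma 1 uses only $\delta^2=0$, so both proofs go through. ∎

**Corollary (Stueckelberg fields).** Suppose (R1) holds and the $\tau_a$ are differential consequences of the Lagrangian equations. Then a local master action exists and is unique as in Theorem 2. This holds for any gauge symmetry of $S$ and any order of reducibility.

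*Proof.* Let $\tau=-YE$. The cycle $\xi^*+Y\phi^*$ is exact by (R1). Its primitive is $B^\dagger C^*$, for a local operator $B$, plus terms quadratic in $\phi^*,\xi^*$. Comparing the coefficients of $\xi^*$ gives $AB\approx1$. The substitution $C\mapsto B\xi$ provides the right inverses in (R2), and (P) holds with $\Lambda=1-BA$. ∎

Now let $A$ have constant coefficients, while $S$, $\tau$ and $\Gamma$ may be nonlinear. We regard $A$ as an $r\times m$ polynomial matrix in $p_\mu=\partial_\mu$ of rank $r$, so that $A^\dagger(p)=A(-p)^{\mathsf T}$. Let $\Delta(p)$ be the greatest common divisor of its $r\times r$ minors.

Modulo $I$, any local operator has a unique expansion $\sum_jb_jY_j(p)$ in a real basis $\{b_j\}$ of $\mathcal B$ containing 1. Multiplication by a constant coefficient operator on the right acts on each $Y_j$ separately. In particular, if $T\Gamma$ has constant coefficients and (5) holds, then $W$ can be chosen with constant coefficients.

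**Theorem 5.** (i) If $\Delta=1$, then (P) holds. So every theory with this constraint operator that obeys (R1) has a local master action.

(ii) If $\Delta$ has an irreducible factor $q$ with $q(-p)=\pm q(p)$, then some free theory with this constraint operator obeys (R1) and (R2) and has no local master action.

If the rows of $A$ are homogeneous, then all irreducible factors of $\Delta$ are homogeneous. In that case $\Delta=1$ is necessary and sufficient for all theories with this $A$ to be unobstructed.

*Proof.* (i) This is the known link between coprime minors and parametrizability [16]. Let the columns of a polynomial matrix $\Lambda$ span $\ker A$ over the rational functions. If a polynomial row $Y$ obeys $Y\Lambda=0$, then $Y=WA$ with a rational row $W$. By Cramer's rule, the product of $W$ with any maximal minor of $A$ is polynomial. The minors are coprime, so $W$ is polynomial. For a general local $Y$, apply this to each $Y_j$.

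(ii) Modulo $q$ the rank of $A$ drops. So there are polynomial rows $u,v$ with $uA=qv$, where $u$ is not divisible by $q$. Put $f=1$ if $q$ is even. If $q$ is odd, let $f$ be one of the $p_\mu$ not proportional to $q$. Define

$$W=c\,\mathbf 1+\frac fq\,u^\dagger u,\qquad T=WA=cA+fu^\dagger v,$$

with a real constant $c$ such that $\det W\ne0$. Then $W^\dagger=W$, and $T$ is polynomial of rank $r$. The matrix $W$ is not polynomial: if $q\nmid u_a$, then $q$ does not divide $f(p)u_a(-p)u_a(p)$.

Take $m$ fields and put

$$S=-\frac12\int\phi\cdot A^\dagger T\phi,\qquad\tau=T\phi.$$

The operator $A^\dagger T=A^\dagger WA$ is self-adjoint, so $E+A^\dagger\tau\equiv0$. This is (1) with $\Gamma=1$. The generators $C^*$ and $\phi^*+A^\dagger\xi^*$ form contractible pairs. What remains of $\mathcal K$ is the Koszul complex of the linearly independent forms $\partial_J\tau_a$, so (R1) holds. Relation (5) would give $T=W'A$ with polynomial $W'$. Since $A$ has rank $r$, this forces $W'=W$, a contradiction. ∎

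For free theories the obstruction has a direct meaning. Let $E=H\phi$ and $\tau=T\phi$, with constant coefficients. A linear resolution (R1) always exists, by taking successive syzygies. With this choice, the columns of $(\Gamma,A)$ generate all solutions $(x,y)$ of $Hx+T^\dagger y=0$.

**Theorem 6.** A free theory has a local master action if and only if $T=YH$ for a rational matrix $Y$ and the matrix

$$TH^{-1}T^\dagger:=YHY^\dagger$$

is polynomial. Condition (R2) need not be assumed, as it follows from either statement.

Thus the completion functions must be invariant under the unconstrained gauge transformations, and their two-point function must be a contact term.

*Proof.* Suppose first that $T=YH$. Then $T^\dagger=HY^\dagger$, and $YHY^\dagger$ does not depend on the choice of $Y$. For every rational $y$, the pair $(-Y^\dagger y,y)$ solves $Hx+T^\dagger y=0$. Hence $A$ is surjective over the rational functions, which is (R2). From $H\Gamma+T^\dagger A=0$ we get

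$$T\Gamma=YH\Gamma=-(YHY^\dagger)A.$$

So (5) holds exactly when $YHY^\dagger$ is polynomial, and Theorem 1 applies.

It remains to show that a master action forces $T=YH$. The implication (c) ⇒ (a) does not use (R2), so $T\Gamma=WA$. If $Hx=0$, then $x=\Gamma\epsilon$ for a rational $\epsilon$ with $A\epsilon=0$. Therefore $Tx=WA\epsilon=0$. Thus $T$ annihilates $\ker H$, which means $T=YH$. ∎

## 6. Examples

**Finitely many modular parameters.** By (1), the Lagrangian equations imply $A^\dagger\tau=0$. Suppose that $A$ has constant coefficients and that this system has a finite-dimensional solution space. A nonconstant $\Delta$ has infinitely many complex zeros, and each of them gives an exponential solution. Hence $\Delta=1$, and Theorem 5(i) applies.

This covers unimodular gravity, where $A\epsilon=\partial_\mu\epsilon^\mu$. It may be coupled to any bosonic matter with unconstrained gauge parameters, including $p$-forms with reducible symmetry, provided (R1) holds. It also covers the models of [6] and, for $d\ge3$, those of [5]. There $A^\dagger\tau=0$ is the Killing or the conformal Killing tensor equation. Interactions of Maxwell-like fields deform the constraint on the parameters [17]. By Theorem 4(ii), any deformation that is consistent at the level of the Noether identities and their reducibility relations has a local master action.

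**The chiral boson.** Consider the Floreanini–Jackiw model [18] in $d=2$:

$$S=\frac12\int\phi\,\partial_x(\partial_t-\partial_x)\phi,\qquad\tau=(\partial_t-\partial_x)\phi,\qquad E-\partial_x\tau\equiv0.$$

With zero boundary conditions at spatial infinity, $E=0$ implies $\tau=0$. The solutions are $\phi=f(x+t)$, and their jets at a point are arbitrary apart from the relations $\partial_J\tau=0$. So $I$ is the ideal of all on-shell vanishing local functions. The function $\tau$ is not a differential consequence of $E$.

The single identity is complete and irreducible, with $\Gamma=1$ and $A=\partial_x$. The regularity assumptions of [8] hold, and so do (R1) and (R2), as in the proof of Theorem 5(ii). Relation (5) would require

$$\partial_t-\partial_x=W\partial_x,$$

which is impossible for a local $W$. So no local master action begins with $S+S_1$. Allowing $\partial_x^{-1}$ does not rescue the setting of [8], because then $\tau=\partial_x^{-1}E$ is no longer a completion function.

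A footnote in [8] requires the solutions of $A\epsilon=0$ to contain arbitrary functions of all coordinates. To meet this requirement too, substitute $\phi=\partial_\mu V^\mu$ and take $V^\mu$ as the fields. The identities become $E_\mu+\partial_\mu\partial_x\tau\equiv0$, and they are again complete and irreducible. Now $\Gamma=1$ and $A\epsilon=\partial_x\partial_\mu\epsilon^\mu$. The constraint is solved by $\epsilon^\mu=\varepsilon^{\mu\nu}\partial_\nu\omega$ with arbitrary $\omega(t,x)$. But $T\Gamma\epsilon=(\partial_t-\partial_x)\partial_\mu\epsilon^\mu$ is still not a local multiple of $A\epsilon$, and again there is no local master action.

**A reducible model with $\Delta\ne1$.** In $d=4$, take the spatial components $B_{jk}$ of a two-form, with field strength $H_{jkl}$, and put

$$S=\int\Big(\frac14\dot B_{jk}\dot B_{jk}-\frac1{12}H_{jkl}H_{jkl}\Big),\qquad\tau_k=\partial_j\dot B_{jk}.$$

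The identities (1) hold with

$$(\Gamma\epsilon)_{jk}=\partial_j\epsilon_k-\partial_k\epsilon_j,\qquad(A\epsilon)_k=\dot\epsilon_k-\partial_k\epsilon_0.$$

They are reducible, since $\epsilon_\mu=\partial_\mu\omega$ is annihilated by both operators. Here $\Delta=p_0^2$. Nevertheless (5) holds, with $(W\xi)_k=\partial_j(\partial_j\xi_k-\partial_k\xi_j)$. The compensator action

$$S+\int\Big(\tau\cdot\xi-\frac12\xi\cdot W\xi\Big)$$

is the Kalb–Ramond action with $B_{0k}=\xi_k$. So a common factor of the minors permits an obstruction, and relation (5) decides whether it occurs in a given model.

## 7. Concluding remarks

Constraints on the ghosts leave the Koszul–Tate differential acyclic on local functions. On local functionals with $N\geq1$ they can produce homology in degree one, and in no higher degree. As a result, the local master equation has a single obstruction, whatever the order of reducibility. It is the failure of relation (5). When (5) holds, the master action exists, is unique up to a canonical transformation, is proper, and reproduces the observables. For the transversality constraints of the models in [5, 6] and of unimodular gravity, and for their perturbative deformations, (5) holds automatically.

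The results are classical and assume the regularity conditions of Section 2. The master action is a formal series with local terms, and we make no claim about its convergence in $\xi$. Gauge fixing for the reducible case and the quantum master equation are not treated here.
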